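\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tA}{\tilde A}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\tH}{\tilde H}

\title{A Freiheitssatz for the Casson--Gordon Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spine of a genus $g$ Heegaard splitting gives $g$ generators for the fundamental group. Weidmann asked when $g-1$ of them generate a free group of rank $g-1$, and in particular what happens for the splittings of unbounded genus that Casson and Gordon found in a single 3-manifold. We show that freeness holds for all of these splittings, and for every choice of spine, when the surgery coefficient $1/n$ has $|n|\ge 38$. More generally, twist any Heegaard splitting $n$ times along a curve that meets every compressing disk. Then, outside a range of at most $49$ consecutive values of $n$, every proper free factor of either handlebody group injects into the fundamental group.
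\end{abstract}
\maketitle

\section{Introduction}

Let $V\cup_S W$ be a Heegaard splitting of genus $g\ge2$ of a closed, orientable 3-manifold $M$. The groups $\pi_1(V)$ and $\pi_1(W)$ are free of rank $g$, and both map onto $\pi_1(M)$.

\begin{dfn}
The splitting {\it satisfies the Freiheitssatz} if every proper free factor of $\pi_1(V)$ or of $\pi_1(W)$ injects into $\pi_1(M)$.
\end{dfn}

Equivalently, any $g-1$ elements of any basis of either group generate a free subgroup of rank $g-1$ in $\pi_1(M)$. The name comes from Magnus's theorem on one-relator groups \cite{magnus}. Here there are $g$ relators, and the property often fails. It fails, for example, for every stabilized splitting and whenever $\pi_1(M)$ is finite.

Weidmann \cite[Question 7.1]{problems} asked when $g-1$ of the generators given by a spine generate a free group of rank $g-1$. The case he singled out is that of the strongly irreducible splittings of arbitrarily high genus which Casson and Gordon found in a fixed manifold. These are built as follows.

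\begin{dfn}
A simple closed curve on the boundary of a handlebody is {\it disk-busting} if it meets every essential disk. Suppose $K\subset S$ is disk-busting in both $V$ and $W$. Let $\mu$ be a meridian of $K$ and $\lambda$ the longitude determined by $S$. We write $M(n)$ for the result of surgery on $K$ with slope $\mu+n\lambda$. It has a Heegaard splitting obtained by regluing $V$ to $W$ with $n$ Dehn twists along $K$, which we call the {\it twisted splitting}.
\end{dfn}

Casson and Gordon proved that if $V\cup_SW$ is {\it weakly reducible}, meaning that $V$ and $W$ contain disjoint essential disks, then the twisted splitting is strongly irreducible for $|n|\ge6$. A proof appears in the appendix of \cite{ms:98}. Our main result is an algebraic counterpart.

\begin{thm}
\label{t:main}
Let $V\cup_SW$ be a Heegaard splitting of genus at least two of a closed, orientable 3-manifold, and let $K\subset S$ be disk-busting in $V$ and in $W$.
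\begin{enumerate}
\item The twisted splitting of $M(n)$ satisfies the Freiheitssatz for all $n$ outside a set of at most $49$ consecutive integers.
\item If $V\cup_SW$ is weakly reducible, then the twisted splitting satisfies the Freiheitssatz whenever $|n|\ge38$.
\end{enumerate}
\end{thm}

The Casson--Gordon examples are $1/n$ surgeries on certain pretzel knots. Corollary \ref{c:CG} shows that for $|n|\ge38$ all of their splittings, of every genus, satisfy the Freiheitssatz. This answers Weidmann's question for these manifolds. Our constants do not reach the coefficients $6\le|n|\le37$, which remain open.

Weidmann observed that freeness holds in the examples of Namazi \cite{namazi} and Namazi--Souto \cite{ns}. There the genus is fixed first, and the gluing map is then made sufficiently complicated. The Casson--Gordon examples are of the opposite kind, since the manifold is fixed and the genus grows. By a theorem of Schleimer \cite{schleimer} their Hempel distance is at most two once the genus is large, so no hypothesis of high distance applies to them. A Dehn filling argument applied to one subgroup at a time is not enough either, as there are infinitely many splittings, each with infinitely many free factors. The content of Theorem \ref{t:main} is that its constants are absolute.

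In Section \ref{s:busting} we bound how far a lift of a disk-busting curve can run beside other objects in the universal cover of a handlebody. The bound in Lemma \ref{l:sheet}, which comes from planarity, is what makes our constants independent of the genus. In Section \ref{s:polygons} we measure how much a singular polygon in a handlebody twists about the curve, and bound the total by an Euler characteristic. In Section \ref{s:proof} we cut a null-homotopy into such polygons and add up the bounds. Section \ref{s:CG} treats weakly reducible splittings, and Section \ref{s:questions} lists some questions.

Several of the tools are familiar. The use of minimal disk systems goes back to Whitehead \cite{whitehead}; see also \cite{stallings}. Applying a Gauss--Bonnet count to a singular planar surface with the fewest boundary components is the method of Agol \cite{agol} and Lackenby \cite{lackenby}. Our measure of twisting is modeled on the fractional Dehn twist coefficient of an open book \cite{hkm}.

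\section{Disk-busting curves}
\label{s:busting}

In this section and the next, $H$ is a handlebody of genus $g\ge2$ and $K\subset\bdy H$ is disk-busting. Let $A$ be an annular neighborhood of $K$ and $\Sigma$ the closure of $\bdy H\setminus A$. The components of $\Sigma$ have negative Euler characteristic. They are incompressible, and hence $\pi_1$-injective.

Choose a system $\DD$ of $g$ disks that cuts $H$ into a ball, with
\[k=|\bdy\DD\cap K|\]
as small as possible. Then $k\ge2$. We assume that $\bdy\DD$ meets $A$ in $k$ spanning arcs. The boundary of the ball contains $2g$ copies of the disks, joined by $k$ arcs of $K$. These are the vertices and edges of the {\it Whitehead graph} of $K$.

In the universal cover $\tH$, the components of the preimages of $A$, $\Sigma$ and $\DD$ will be called {\it strips}, {\it sheets} and {\it disks}. The disks are dual to the edges of a tree $T$, on which $\pi_1(H)$ acts freely. A strip and a sheet are {\it adjacent} if they have a boundary line in common. Distinct boundary lines of a sheet have distinct stabilizers, so the two sheets adjacent to a strip are distinct.

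\begin{lem}
\label{l:tight}
The Whitehead graph of $K$ is connected and has no cut vertex. Each sheet, and each strip, meets each disk in at most one arc.
\end{lem}

\begin{proof}
Call the pieces of $\Sigma$ cut along $\bdy\DD$ {\it faces}. A simple closed curve in a face bounds a disk in the ball, and so bounds a disk in $\Sigma$. The latter misses $\bdy\DD$, because every curve of $\bdy\DD$ meets $K$. Hence every face is a disk.

Suppose a face meets a copy $D^+$ of $D\in\DD$ in two arcs. Join them by an arc $\omega$ in the face. The complement of $D^+\cup\omega$ in the boundary of the ball has two components, and edges of the Whitehead graph leave $D^+$ into both. One component contains the other copy $D^-$ of $D$. Its boundary, pushed slightly inward, separates $D^+$ from $D^-$ and meets $K$ fewer times than $\bdy D$ does. Replacing $D$ with the disk bounded by this curve contradicts the minimality of $k$.

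So every face is a disk that meets each vertex at most once. This proves the first assertion. It also shows that the graph dual to the faces of a sheet maps to $T$ by a locally injective map. Such a map is injective, so a sheet meets a disk in at most one arc.

Finally, suppose a disk met a strip in two arcs. Their endpoints would be joined by a single arc in each of the two adjacent sheets. The boundary of the disk would then lie in the union of the strip and these two sheets, which is simply connected. This is impossible, as the curves of $\bdy\DD$ are essential in $\bdy H$.
\end{proof}

Thus each strip determines a line in $T$, and each sheet a subtree. A generator of the stabilizer of a strip translates its line by $k$. We say that two such objects {\it share} a disk if both meet it. The disks that a strip shares with another strip, or with a sheet, are consecutive along the strip.

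\begin{lem}
\label{l:strip}
Two distinct strips share fewer than $k$ disks.
\end{lem}

\begin{proof}
Otherwise their lines have a common segment of length $k$. Choose generators of the two stabilizers which translate in the same direction along this segment. They agree on its first vertex, and so are equal. An element carrying one strip to the other then normalizes this cyclic group without belonging to it. In a free group this forces $K$ to be a proper power.

The Handle Addition Lemma (\cite{jaco}, \cite{cg:87}) says that attaching a 2-handle to $H$ along a disk-busting curve gives an irreducible manifold. Its boundary has positive genus, so it is aspherical and its fundamental group is torsion-free. But a one-relator group whose relator is a proper power has torsion \cite{kms}.
\end{proof}

\begin{lem}
\label{l:sheet}
A strip and a sheet that are not adjacent share fewer than $2k$ disks.
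\end{lem}

\begin{proof}
Let $r=\lfloor k/2\rfloor$. Call an arc of intersection of a strip and a disk a {\it crossing}. A {\it companion} of the crossing $\tA\cap D$ is a sheet, not adjacent to $\tA$, which meets $D$ and the next $r$ disks along $\tA$ in each direction. Suppose the lemma is false. Then $k$ consecutive crossings of some strip have a companion. These represent all orbits of crossings, so every crossing has a companion.

Let $\alpha=\tA\cap D_0$ be a crossing, $\tS$ a companion, and $\sigma=\tS\cap D_0$. Let $J$ be one of the two intervals of $\bdy D_0$ between $\alpha$ and $\sigma$. Make all of these choices so that $J$ contains as few crossings as possible. As $\tS$ is not adjacent to $\tA$, there is at least one crossing $\alpha'=\tA'\cap D_0$ in $J$. Let $\tS'$ be a companion of $\alpha'$, and let $\sigma'=\tS'\cap D_0$. We will show that $\sigma'\subset J\cup\sigma$. One of the intervals between $\alpha'$ and $\sigma'$ then contains fewer crossings than $J$, which is a contradiction.

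Let $D_{-r},\dots,D_r$ be the consecutive disks along $\tA$. Since $2r+1\ge k$, Lemma \ref{l:strip} shows that $\tA'$ misses one of $D_{\pm r}$, say $D_r$. So for some $0\le i<r$ the strip $\tA'$ passes through $D_0,\dots,D_i$ and then through a disk $D'\ne D_{i+1}$. The sheet $\tS'$ meets $D_0,\dots,D_i$ and $D'$ as well.

Let $B$ be the union of the $i+1$ lifts of the ball that $\tA$ passes through between $D_0$ and $D_{i+1}$. Removing these two disks from the sphere $\bdy B$ leaves an annulus that contains $D'$. The core of $\tA$ gives a spanning arc of this annulus, and $\tS$ contains another. We may take both to miss $D'$. They cut the annulus into two rectangles. Let $Q$ be the one containing $J$.

The strip $\tA'$ runs in the annulus from $J$ to $D'$ and misses both arcs, so $D'\subset Q$. If $\tS'=\tS$ then $\sigma'=\sigma$. If not, then $\tS'$ contains a path in the annulus from $\sigma'$ to $D'$ that misses both arcs. Hence $\sigma'\subset Q$, and so $\sigma'\subset J$.
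\end{proof}

\begin{dfn}
A non-trivial element of $\pi_1(H)$ is {\it short} if its axis in $T$ shares at most $2k$ disks with each strip.
\end{dfn}

\begin{lem}
\label{l:short}
Every non-trivial element of a proper free factor of $\pi_1(H)$ is short.
\end{lem}

\begin{proof}
We use Whitehead's lemma (\cite{whitehead}, \cite{stallings}): in any basis, the Whitehead graph of a cyclically reduced word that is conjugate into a proper free factor is disconnected or has a cut vertex. The edges of this graph record the cyclic subwords of length two.

If the axis of an element shares $k+1$ disks with a strip, then its Whitehead graph in the basis dual to $\DD$ has an edge joining each pair of vertices that are joined in the Whitehead graph of $K$. By Lemma \ref{l:tight} it is then connected with no cut vertex.
\end{proof}

\section{Polygons in a handlebody}
\label{s:polygons}

Give $\Sigma$ a hyperbolic metric in which both boundary circles are geodesics of length one. Identify $A$ with $(\RR/\ZZ)\times[0,1]$, using arc length on its boundary. Call one boundary circle of $A$ the {\it bottom} and the other the {\it top}. Each strip now has a real coordinate, defined up to adding an integer.

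Let $L$ be a boundary line of a sheet. The {\it foot} on $L$ of another boundary line $L'$ of that sheet is the coordinate of the point where their common perpendicular meets $L$. Distinct lines have distinct feet, and the order of the feet is the order in which the lines occur around the sheet. This has two consequences.
\begin{enumerate}
\item[(F1)] If disjoint arcs in the sheet leave $L$ at points $p<q$ and end on other lines with feet $x$ and $y$, respectively, then $x\le y$.
\item[(F2)] If an arc in the sheet joins two lines whose feet on $L$ differ by more than one, then it meets its unit translate along $L$. So it is not a lift of a simple arc.
\end{enumerate}

Fix a strip $\tA$, and let $\tS^-$ and $\tS^+$ be the sheets along its bottom and top. Number the disks $D_i$ that meet $\tA$ in increasing order. By Lemma \ref{l:tight} the arc $D_i\cap\tS^\pm$ runs from $\tA$ to some other boundary line. Let $u_i^\pm$ be the foot of that line. Then
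\[u_i^\pm\le u_{i+1}^\pm\qquad\text{and}\qquad u_{i+k}^\pm=u_i^\pm+1.\]
A {\it partner} of $\tA$ is another strip that is adjacent to both $\tS^-$ and $\tS^+$. Its boundary lines have feet $x^-$ and $x^+$ on the bottom and top of $\tA$.

\begin{lem}
\label{l:h}
There is a non-decreasing function $h_H\colon\RR\to\RR$ with $h_H(x+1)=h_H(x)+1$ such that
\begin{enumerate}
\item $h_H(x^-)=x^+$ for every partner of $\tA$, and
\item if $u_i^-\le x\le u_{i+1}^-$ then $u_i^+\le h_H(x)\le u_{i+1}^++1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\subset\RR^2$ consist of the pairs $(u_i^-,u_i^+)$ and the pairs $(x^-,x^+)$ given by partners. It is invariant under translation by $(1,1)$.

We claim that any other point of $Z$ is either larger than a partner's pair in both coordinates or smaller in both. First compare a partner $\tA'$ with a disk $D_i$. If $D_i$ meets $\tA'$ then both arcs $D_i\cap\tS^\pm$ end on $\tA'$, and the two pairs are equal. Otherwise $\tA'$ lies on one side of $D_i$, and the claim follows.

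Now compare two partners. Each determines a closed curve in $\bdy\tH$, made of its two common perpendiculars, an arc across the partner, and a straight segment across $\tA$. The two curves can meet only in $\tA$. If their feet were in opposite orders on the bottom and the top, they would cross exactly once. This is impossible because $\bdy\tH$ is planar.

Together with the monotonicity of the $u_i^\pm$, the claim shows that if $(x,y),(x',y')\in Z$ and $x<x'$, then $y\le y'$. Define
\[h_H(x)=\sup\{y' : (x',y')\in Z,\ x'\le x\}.\]
The claim gives (1). For (2), compare with the points $(u_i^-,u_i^+)$ and $(u_{i+1}^-+1,u_{i+1}^++1)$ of $Z$.
\end{proof}

Covering translations act transitively on strips, so the same function serves for all of them.

\begin{dfn}
A {\it polygon} is a map $f\colon R\to H$ of a compact, connected, planar surface such that each component of $\bdy R$ is of one of two kinds. A {\it free} component maps to a homotopically non-trivial loop. Any other component is divided by {\it vertices} into arcs which are alternately {\it edges} and {\it corners}. Edges map to essential, possibly singular, proper arcs in $\Sigma$, and corners map into $A$. We require at least one corner. The edges, corners and free components are the {\it sides} of the polygon.

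Lift a corner to a strip. The two neighboring edges lift to arcs that run from the strip to other lines, with feet $x$ and $x'$. If the edges leave through the same boundary line of the strip, the {\it weight} of the corner is $\lceil|x'-x|\rceil$. If $x$ is on the bottom and $x'$ is on the top, the weight is $\lceil|x'-h_H(x)|\rceil$.
\end{dfn}

Weights do not change under homotopy through polygons.

\begin{lem}
\label{l:bigon}
If $R$ is a disk then it has at least two corners. If it has exactly two, then both have weight zero.
\end{lem}

\begin{proof}
Lift the polygon to $\tH$. An edge joins distinct boundary lines of a sheet, and hence distinct strips. So there are at least two corners.

Suppose there are exactly two. If the edges lie in the same sheet, then they join the same two lines and $x=x'$ at each corner. If they lie in different sheets, then the two strips are partners and Lemma \ref{l:h}(1) applies.
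\end{proof}

A polygon is {\it tight} if it is transverse to $\DD$, each lift of a side crosses each disk at most once, and no lift of an edge crosses a disk that meets one of the two strips it joins. Every polygon is homotopic to a tight one. Indeed, replace each edge by a path between its two lines that crosses the fewest disks, make the corners monotone, and cyclically reduce the free components.

In a tight polygon, no arc of $f^{-1}(\DD)$ cuts off a subdisk of $R$ containing fewer than two vertices. Two arcs of $f^{-1}(\DD)$ are {\it parallel} if, together with two subarcs of $\bdy R$ containing no vertices, they bound a rectangle. A {\it band} is a maximal family of parallel arcs, and its {\it width} is the number of arcs in it. When a band of width $m$ is lifted to $\tH$, the sides at its two ends cross $m$ common disks.

\begin{lem}
\label{l:wide}
Suppose that a band of width more than $2k$ in a tight polygon joins a corner to an edge. Lift it to $\tH$. Then the strip containing the corner is adjacent to the sheet containing the edge, along a line $L$. The edge joins two other lines whose feet on $L$ differ by more than one.
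\end{lem}

\begin{proof}
Adjacency follows from Lemma \ref{l:sheet}. The edge crosses disks $D_i$ and $D_j$ of the strip with $j\ge i+k$. By tightness these disks miss the lines at the ends of the edge, so neither of those lines is $L$. One has foot less than $u_i^\pm$, and the other has foot greater than $u_j^\pm\ge u_i^\pm+1$.
\end{proof}

\begin{pro}
\label{p:polygon}
Let $f\colon R\to H$ be a tight polygon with $c$ corners. Suppose that each band with both ends on corners has width at most $k$, and each band with exactly one end on a corner has width at most $2k$. Then the sum of the weights of the corners is at most $6(c-\chi(R))$.
\end{pro}

\begin{proof}
We first show that a corner which crosses $m$ disks has weight at most $m/k+2$. Lift it to $\tA$. One of its endpoints lies between $D_i$ and $D_{i+1}$, and the other between $D_j$ and $D_{j+1}$, where $|i-j|=m$. The neighboring edges cross none of these disks. By (F1) their feet satisfy
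\[u_i^\pm\le x\le u_{i+1}^\pm\qquad\text{and}\qquad u_j^\pm\le x'\le u_{j+1}^\pm,\]
with the appropriate signs. Put $d=\lfloor m/k\rfloor+1$, so that $u_{l+m+1}^\pm\le u_l^\pm+d$ for all $l$. If the edges leave through the same line then $|x'-x|\le d$. If $x$ is on the bottom and $x'$ on the top, then Lemma \ref{l:h}(2) gives $|x'-h_H(x)|\le d+1$. In both cases the weight is at most $d+1\le m/k+2$.

Next we bound the number $b$ of bands. Choose one arc from each band and cut $R$ along these arcs. For each piece let $s$ be the number of vertices plus the number of copies of chosen arcs on its boundary. The sum of the numbers $s$ is $2c+2b$, and the sum of the Euler characteristics of the pieces is $\chi(R)+b$.

A piece which is a disk has $s\ge3$. If it has no chosen arc on its boundary this follows from Lemma \ref{l:bigon}, and if it has one it follows from tightness. If it has two and no vertices, then either two chosen arcs are parallel or $R$ is an annulus with no corners, and both are excluded. So $3\chi\le s$ for every piece, which gives
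\[b\le 2c-3\chi(R).\]

By hypothesis each band has at most $2k$ endpoints on corners. The sum of the weights is therefore at most $2b+2c\le6(c-\chi(R))$.
\end{proof}

\section{The Freiheitssatz}
\label{s:proof}

Now let $K\subset S$ be disk-busting in $V$ and in $W$. We use the same annulus $A$, the same metric on $\Sigma$, and the same coordinates for both handlebodies. Let $\DD_V$ and $\DD_W$ be minimal disk systems. For $V$ the bottom of $A$ is $(\RR/\ZZ)\times\{0\}$, and for $W$ it is $(\RR/\ZZ)\times\{1\}$. Define
\[h=h_W\circ h_V.\]

Let $\phi$ be any non-decreasing function with $\phi(x+1)=\phi(x)+1$. The values of $\phi(x)-x$ lie in an interval of length one. Moreover, for each integer $w\ge0$, both of the conditions $|x-x'|\le w$ and $|x-x'|\ge w$ are preserved when $\phi$ is applied to $x$ and $x'$.

Let $X$ be obtained by gluing $V$ to $W$ along $\Sigma$ only. This is the exterior of $K$, and $\bdy X$ is the union of two copies $A_V$ and $A_W$ of $A$. The meridian $\mu$ is the union of the two copies of $\{0\}\times[0,1]$. We orient it from bottom to top in each annulus, and choose the coordinate on $A$ to increase along $\lambda$.

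As $\Sigma$ is incompressible on both sides, $X$ is irreducible and the groups of $V$, $W$ and the components of $\Sigma$ inject into $\pi_1(X)$. In particular $X$ is not a solid torus, so $\pi_1(\bdy X)$ injects as well.

\begin{thm}
\label{t:short}
Suppose that $|h(x)-x-n|\ge24$ for all $x\in\RR$. Then no short element of $\pi_1(V)$ or $\pi_1(W)$ is trivial in $\pi_1(M(n))$.
\end{thm}

\begin{proof}
A {\it diagram} is a map $f\colon P\to X$ of a compact, connected, planar surface, transverse to $\Sigma$, with one {\it outer} boundary component and any number of {\it inner} ones. We require that
\begin{enumerate}
\item each inner component maps into $\bdy X$ and represents a multiple of $\mu+n\lambda$, and
\item the outer component either maps into the interior of $V$ or $W$ and represents a short element, or maps into $\bdy X$ and does not represent a multiple of $\mu+n\lambda$.
\end{enumerate}
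A null-homotopy in $M(n)$ of a short element, made transverse to the core of the surgery, gives a diagram. So it suffices to show that there are no diagrams.

A {\it wall} in a sheet is a lift of an arc of $\bdy\DD_V\cap\Sigma$ or of $\bdy\DD_W\cap\Sigma$. The {\it length} of a proper arc in $\Sigma$ is found by lifting it to a sheet and counting the walls which separate the lines at its two ends and meet neither of them. Suppose there is a diagram, and choose one that minimizes, in order,
\begin{enumerate}
\item[(a)] the number of inner components,
\item[(b)] the number of loops of $f^{-1}(\Sigma)$,
\item[(c)] the total length of the images of the arcs of $f^{-1}(\Sigma)$, and
\item[(d)] the number of these arcs.
\end{enumerate}
The outer component is non-trivial in $\pi_1(X)$, so there is at least one inner component. Each inner component represents a non-zero multiple of $\mu+n\lambda$, since otherwise it could be capped off.

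\begin{clm}
\label{c:arcs}
Let $\beta$ be a properly embedded arc in $P$ whose ends map into $\bdy X$. If $f|\beta$ is homotopic into $\bdy X$ relative to its ends, then $\beta$ cuts off a disk from $P$.
\end{clm}

\begin{proof}
Suppose not. Homotope $\beta$ into $\bdy X$ and cut $P$ along it. If $\beta$ joins different boundary components, the result is a diagram with one fewer inner component.

If both ends of $\beta$ lie on a component $C$, we get two planar surfaces $P_1$ and $P_2$, neither of them a disk. They have new boundary components $C_1$ and $C_2$, with $[C_1]+[C_2]=[C]$ in $H_1(\bdy X)$.

If $C$ is the outer component, then some $[C_i]$ is not a multiple of $\mu+n\lambda$, and $P_i$ is a diagram. If $C$ is inner, let $P_2$ be the piece containing the outer component. When $[C_1]$ is a multiple of $\mu+n\lambda$, the surface $P_2$ is a diagram. When it is not, $P_1$ is a diagram with outer component $C_1$. In each case we have reduced (a).
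\end{proof}

\begin{clm}
\label{c:essential}
Each component of $f^{-1}(\Sigma)$ maps to a homotopically non-trivial loop or an essential arc of $\Sigma$. None of them cuts off a disk from $P$.
\end{clm}

\begin{proof}
Suppose a loop has null-homotopic image in $\Sigma$. Replace the part of $P$ that it separates from the outer component by a disk mapped into $\Sigma$, and push this disk off $\Sigma$. This reduces (a) or (b). As $\Sigma$ is $\pi_1$-injective, it follows that no loop bounds a disk in $P$.

Suppose an arc has inessential image. By Claim \ref{c:arcs} it cuts off a disk. Push the arc into $\bdy X$ and discard the disk. The classes of the boundary components do not change, because $\bdy X$ is $\pi_1$-injective. This reduces (d) without increasing (a), (b) or (c).

Finally, if some arc cut off a disk, then an outermost one would give a disk polygon with one corner, contrary to Lemma \ref{l:bigon}.
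\end{proof}

If $f^{-1}(\Sigma)$ has no loops, let $P'=P$. Otherwise let $P'$ be the subsurface, not containing the outer component, that is cut off by an innermost loop, and regard that loop as the outer component of $P'$. In either case $P'$ has $v\ge1$ inner components, and each of them meets $f^{-1}(\Sigma)$. The arcs of $f^{-1}(\Sigma)$ cut $P'$ into polygons in $V$ and $W$. Only the outer component of $P'$ can be a free component of one of these polygons.

\begin{clm}
\label{c:vertex}
The weights of the corners on an inner component of $P'$ add up to at least $24$.
\end{clm}

\begin{proof}
Homotope each arc of $f^{-1}(\Sigma)$ to the geodesic perpendicular to $\bdy\Sigma$, so that the endpoints of the corners are the feet used to define their weights.

In the universal cover of $\bdy X$ the lifts of $\bdy\Sigma$ are lines $\RR\times\{l\}$, for $l\in\ZZ$. The region from line $l$ to line $l+1$ covers $A_V$ when $l$ is even and $A_W$ when $l$ is odd, and in both cases line $l$ is its bottom. Map line $l$ to line $l+1$ by $h_V$ or $h_W$ accordingly.

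Orient the inner component so that it represents $j(\mu+n\lambda)$ with $j>0$. It lifts to a path of corners from a point $(x,0)$ to $(x+jn,2j)$. Use the maps above to carry the endpoints of all of these corners to a single line lying above the path. The two endpoints of a corner of weight $w$ are carried to points at distance at most $w$. So the sum of the weights is at least the distance between the images of $(x,0)$ and $(x+jn,2j)$.

The image of $(x,0)$ is also the image of $(h^j(x),2j)$. The numbers $h(y)-y-n$ all have the same sign, so $|h^j(x)-x-jn|\ge24$. The two images are therefore at distance at least $24$.
\end{proof}

\begin{clm}
\label{c:bands}
Each of the polygons, once made tight, satisfies the hypothesis of Proposition \ref{p:polygon}.
\end{clm}

\begin{proof}
Let $R$ be one of the polygons. Consider a band with one end on a corner and the other on a side $e$. Let $\beta$ be one of its arcs. Lift the band, and let $\tA$ be the strip containing the corner.

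Suppose first that $f$ maps $e$ into $\bdy X$. If $e$ lifts into a strip other than $\tA$, then the width is less than $k$ by Lemma \ref{l:strip}. If it lifts into $\tA$, then $f|\beta$ is homotopic into $\bdy X$. By Claim \ref{c:arcs} the arc $\beta$ cuts off a disk from $P$. By Claim \ref{c:essential} this disk misses $f^{-1}(\Sigma)$, so it is a subdisk of $R$ with no vertices. This contradicts tightness.

If $e$ is the outer component of $P$ and represents a short element, then the width is at most $2k$ by definition.

In the remaining case $e$ is a component of $f^{-1}(\Sigma)$, and lifts into a sheet $\tS$. Assume the width is more than $2k$. By Lemma \ref{l:sheet}, $\tS$ is adjacent to $\tA$ along a line $L$. Return to the original map $f$, under which $\beta$ lifts to a path from $\tA$ to $\tS$. Since the universal cover of the handlebody is simply connected, we may homotope $f$ near $\beta$, keeping the corner in $\bdy X$, until this lift lies in $\tS$ and starts on $L$. Now push a neighborhood of $\beta$ through $\Sigma$. The effect on $f^{-1}(\Sigma)$ is to cut $e$ at the end of $\beta$, and to extend the two loose ends along $\beta$ to $\bdy P$.

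If $e$ is a loop this reduces (b). So suppose $e$ is an arc, whose lift joins lines $L_1$ and $L_2$. It is replaced by arcs whose lifts join $L_1$ to $L$ and $L$ to $L_2$. By Lemma \ref{l:wide} we may assume that the feet of $L_1$ and $L_2$ on $L$ satisfy $x_2>x_1+1$.

A wall counted in the length of the first new arc joins lines with feet $y<x_1<y'$. Walls are lifts of simple arcs, so (F2) gives $y'\le y+1<x_2$. This wall is thus counted in the length of $e$, and not in the length of the second new arc. The same holds with the two new arcs interchanged. The walls given by the disks of the band meet $L$, so they are counted for $e$ and for neither new arc. We have reduced (c), a contradiction.
\end{proof}

We can now finish the count. For each polygon $R$, with $c$ corners, the sum of the weights is at most
\[12(c-2\chi(R)).\]
When $R$ is a disk with two corners this is Lemma \ref{l:bigon}. Otherwise $R$ is a disk with $c\ge3$, or $\chi(R)\le0$. In both cases $6(c-\chi(R))\le12(c-2\chi(R))$, and Proposition \ref{p:polygon} applies.

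If $P'$ contains $a$ arcs of $f^{-1}(\Sigma)$, then the polygons have $2a$ corners in all, and $\chi(P')=\sum\chi(R)-a$. Hence the sum of all weights is at most
\[12\sum_R\bigl(c-2\chi(R)\bigr)=-24\chi(P')=24(v-1).\]
By Claim \ref{c:vertex} it is at least $24v$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
The values of $h(x)-x$ lie in some interval $[t,t+1]$. The hypothesis of Theorem \ref{t:short} holds unless $t-24<n<t+25$, and this range contains at most $49$ integers. Now apply Lemma \ref{l:short}.
\end{proof}

\section{Weakly reducible splittings}
\label{s:CG}

To locate the exceptional values of $n$ we compare $h_H$ with an arbitrary essential disk. That all such disks twist about a disk-busting curve by roughly the same amount is well known; it underlies the theorem of Casson and Gordon, and see also \cite{masur-schleimer}. We need the following form of this fact.

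\begin{lem}
\label{l:disk}
Let $K$ be disk-busting in $H$, and let $D$ be an essential disk whose boundary meets $A$ in the least possible number of spanning arcs. Then $D$, regarded as a polygon, has a corner of weight at most $6$.
\end{lem}

\begin{proof}
Follow a lift of $\bdy D$ until it first returns to a strip that it has already visited. Keep the part between leaving this strip and returning to it, and close it up by a path in the strip. The resulting loop bounds a singular disk in $\tH$. This gives a polygon whose $c\ge2$ corners lie in distinct strips. All but one of them are corners of $D$, with the same weights.

Make this polygon tight. A band with both ends on corners has width less than $k$ by Lemma \ref{l:strip}. The edges are homotopic to simple arcs, so by Lemma \ref{l:wide} and (F2) a band from a corner to an edge has width at most $2k$. By Proposition \ref{p:polygon} the weights add up to at most $6(c-1)$. So one of the $c-1$ corners that came from $D$ has weight at most $6$.
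\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $D\subset V$ and $E\subset W$ be disjoint essential disks. We may assume both meet $A$ minimally. Choose a corner of each with weight at most $6$. Lift these to $\RR\times[0,1]$ so that the corner of $E$ lies between the corner of $D$ and its unit translate. For $i=0,1$ let $y_i$ and $z_i$ be the feet on $\RR\times\{i\}$ given by the neighboring edges of $D$ and $E$. By (F1) and the choice of corners,
\[y_i\le z_i\le y_i+1,\qquad |h_V(y_0)-y_1|\le6,\qquad|h_W(z_1)-z_0|\le6.\]
Hence $z_1-7\le h_V(y_0)\le z_1+6$. Applying $h_W$ gives
\[y_0-13\le z_0-13\le h(y_0)\le z_0+12\le y_0+13.\]
It follows that $|h(x)-x|\le14$ for all $x$. When $|n|\ge38$ the result now follows from Theorem \ref{t:short} and Lemma \ref{l:short}.
\end{proof}

Let $F$ be an incompressible Seifert surface for a non-trivial knot $K\subset S^3$. Suppose $F$ is {\it free}, meaning that the exterior $W$ of $V=F\times I$ is a handlebody. Then $V\cup W$ is a Heegaard splitting of $S^3$ of genus $2g(F)$, and $K$ lies on the Heegaard surface. The framing from this surface is the Seifert framing, so $M(n)$ is $1/n$ surgery on $K$, whichever $F$ is used.

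Parris \cite{parris} showed that certain pretzel knots have free incompressible Seifert surfaces of arbitrarily high genus. The resulting twisted splittings of a fixed $M(n)$ are the examples of Casson and Gordon; see \cite{kobayashi}.

\begin{cor}
\label{c:CG}
Let $K$ be a non-trivial knot in $S^3$ and let $|n|\ge38$. Then every free incompressible Seifert surface for $K$ determines a Heegaard splitting of $1/n$ surgery on $K$ that satisfies the Freiheitssatz. In particular, for these $n$ the Casson--Gordon splittings of all genera satisfy the Freiheitssatz.
\end{cor}

\begin{proof}
The surface $\Sigma$ consists of two copies of $F$. It is incompressible in $V$ and in $W$, so $K$ is disk-busting in both. By Waldhausen's theorem \cite{waldhausen} a splitting of $S^3$ of genus at least two is standard, and hence weakly reducible. Apply Theorem \ref{t:main}(2).
\end{proof}

Some restriction beyond $n\ne0$ is needed. If $F$ is the fiber of a trefoil, then one of $M(\pm1)$ is the Poincar\'e sphere, whose fundamental group is finite.

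Following \cite{problems}, call a generating tuple of a group {\it irreducible} if it is not Nielsen equivalent to a tuple containing the identity.

\begin{cor}
Under the hypotheses of Corollary \ref{c:CG}, the generating tuples given by the spines of the two handlebodies are irreducible. Thus the fundamental group of a Casson--Gordon manifold with $|n|\ge38$ has irreducible generating tuples of arbitrarily large length.
\end{cor}

\begin{proof}
A Nielsen equivalent tuple is the image of another basis of the handlebody group. Each element of that basis generates a proper free factor, and so has non-trivial image.
\end{proof}

\section{Questions}
\label{s:questions}

We have not tried to optimize the constants, but the rounding in the definition of weight makes it unlikely that this argument will reach the constant of Casson and Gordon.

\begin{quest}
Does Theorem \ref{t:main}(2) hold for all $|n|\ge6$? What is the largest possible number of exceptional values in Theorem \ref{t:main}(1)?
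\end{quest}

The genus two splitting of the Poincar\'e sphere is strongly irreducible and does not satisfy the Freiheitssatz.

\begin{quest}
Does every strongly irreducible Heegaard splitting of a closed hyperbolic 3-manifold satisfy the Freiheitssatz?
\end{quest}

The proof of Lemma \ref{l:sheet} uses the fact that every crossing occurs within one period of a single strip.

\begin{quest}
Is there a version of Theorem \ref{t:main}, with absolute constants, for twisting along all components of a disk-busting multicurve?
\end{quest}

\end{document}
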